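\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\DD}{{\rm D}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Group classification of non-autonomous nonlinear wave\\ and elliptic equations with gradient-dependent sources\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{145mm}{\small
We solve the complete group classification problem for the equations
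$u_{tt}=f(t,x,u)u_{xx}+g(t,x,u,u_t,u_x)$ with $ff_u\ne0$.
There are fourteen cases of nontrivial Lie symmetry.
The maximal Lie invariance algebras have dimension at most six,
and up to point transformations this bound is attained by exactly one hyperbolic and one elliptic equation.
We also classify all nonlinear equations $u_{tt}=f(t,x,u)u_{xx}+g(t,x,u)$, including those with $f_u=0$,
and prove that every contact transformation between them is a prolonged point transformation.
This extends the classification by Vaneeva, Bihlo and Popovych,
in which $f$ and $g$ depend only on $(x,u)$ and only point transformations are considered.
\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The group classification of a class of differential equations lists, up to changes of variables,
the members of the class that have nontrivial Lie symmetries, together with their maximal Lie invariance algebras.
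When the arbitrary elements depend on several arguments, the main tool is the algebraic method,
which turns the problem into a classification of Lie algebras of vector fields.
It works best for normalized classes,
where every point transformation between two members comes from the equivalence group~\cite{PKE}.

Among second-order equations in two independent variables, the semilinear ones are the best understood.
Lahno, Zhdanov and Magda~\cite{LZM} classified the equations $u_{tt}=u_{xx}+F(t,x,u,u_x)$,
and Lahno and Spichak~\cite{LS} studied the elliptic equations $u_{tt}+u_{xx}=F(t,x,u,u_t,u_x)$.
Boyko, Lokaziuk and Popovych~\cite{BLP} classified the nonlinear equations $u_{tx}=F(t,x,u)$ up to contact equivalence,
and Popovych~\cite{Pop} found all contact transformations between the equations $u_{tx}=F(t,x,u,u_t,u_x)$.

Less is known when the leading coefficient depends on~$u$.
Lie symmetries were studied for $u_{tt}=(f(u)u_x)_x$ in~\cite{ALA}, for $u_{tt}=(f(x,u)u_x)_x$ in~\cite{TV},
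for variable-coefficient telegraph equations in~\cite{HI} and for radial equations with power nonlinearities in~\cite{AMW}.
For general quasilinear wave equations, Basarab-Horwath and Lahno~\cite{BHL} described invariance algebras of dimensions one and two.
The closest result to ours is due to Vaneeva, Bihlo and Popovych~\cite{VBP}.
They found the equivalence groupoid and the complete group classification, up to point transformations,
of the class~$\mathcal W$ of nonlinear equations $u_{tt}=f(x,u)u_{xx}+g(x,u)$.

In this paper we consider equations of the form
\begin{equation}\label{eq:main}
u_{tt}=f(t,x,u)u_{xx}+g(t,x,u,u_t,u_x),\qquad f\ne0,
\end{equation}
that belong to one of the following two classes:
\begin{itemize}\itemsep=0ex
\item[$\VV_1$:] $f_u\ne0$ and $g$ is arbitrary;
\item[$\VV_0$:] $f_u=0$ and $g=g^1(t,x)u_t+g^2(t,x)u_x+g^0(t,x,u)$ with $g^0_{uu}\ne0$.
\end{itemize}
Let $\VV=\VV_0\sqcup\VV_1$. Let $\NN=\NN_0\sqcup\NN_1$, where $\NN_i\subset\VV_i$, be the subclass with $g=g(t,x,u)$.
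Then $\mathcal W\subset\NN\subset\VV$.
We carry out the complete group classifications of both~$\VV$ and~$\NN$, the latter also up to contact equivalence.
The classification of~$\NN$ needs its own argument,
since a list for~$\VV$ does not show which equations can be made gradient-free.

To our knowledge, the classifications of~$\VV_1$ and~$\NN_1$,
the contact result for $f_u\ne0$ and the reduction of~$\VV_0$ to~$\NN_0$ are new.
The list for~$\VV_0$ lies within the scope of~\cite{BLP,LS,LZM}, and we do not claim it as new.
We give a short proof of it, common to both signs of~$f$, because it is needed to complete the classification of~$\NN$.
The idea of applying Lie's theorem on vector fields on the line to both independent variables is taken from~\cite{BLP}.
The contact argument uses the curvature of the characteristic distributions of Monge--Amp\`ere equations~\cite{KLR,MVY}.

In Sections~\ref{sec:adm} and~\ref{sec:equiv} we find the admissible point transformations and the determining equations for Lie symmetries.
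The results are collected in Section~\ref{sec:results}.
Section~\ref{sec:contact} treats contact transformations and the reduction of~$\VV_0$ to~$\NN_0$.
The relevant Lie algebras are classified in Section~\ref{sec:subalg}, and the corresponding equations are constructed in Section~\ref{sec:ext}.

All functions are smooth and, unless stated otherwise, real. The setting is local.
Classification statements are made \emph{near generic points}, that is, in a neighborhood of each point of an open dense subset of the domain.
We may therefore shrink the domain whenever necessary.
Throughout, $\ve,\ve'=\pm1$ and $\delta,\delta'\in\{0,1\}$.

\section{Preliminary study of admissible transformations}\label{sec:adm}

The first step follows the computation in \cite[Section~3]{VBP}, which is not affected by the more general form of~$g$.

\begin{lemma}\label{lem:adm}
Let a point transformation $(\tilde t,\tilde x,\tilde u)=(T,X,U)$ relate two equations of the form~\eqref{eq:main}.
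Then $T_u=X_u=0$, and $f_u=0$ if and only if $\tilde f_{\tilde u}=0$.
If $f_u\ne0$, then $T=T(t)$ and $X=X(x)$ up to the permutation of~$t$ and~$x$, and
\begin{gather}\label{eq:trans}
\tilde f=\frac{X_x^2}{T_t^2}f,\qquad T_t^2\tilde g=U_ug+E^t-fE^x,\\\nonumber
E^t:=U_{uu}u_t^2+\Big(2U_{tu}-\frac{T_{tt}}{T_t}U_u\Big)u_t+U_{tt}-\frac{T_{tt}}{T_t}U_t,
\end{gather}
where $E^x$ is obtained from $E^t$ by replacing $(t,T)$ with $(x,X)$.
The permutation of~$t$ and~$x$ gives $\tilde f=1/f$ and $\tilde g=-g/f$.
\end{lemma}

\begin{proof}
Write $(X^1,X^2)=(T,X)$, and let $\DD_i$ be the total derivatives.
By the chain rule, $u_{ij}$ equals a common nonzero multiple of $\sum_{a,b}\tilde u_{ab}(\DD_iX^a)(\DD_jX^b)$ plus terms of order at most one.
Comparing the second-order parts of the two equations gives
\begin{gather}\label{eq:symbol}
\begin{split}
&(\DD_tT)(\DD_tX)=f(\DD_xT)(\DD_xX),\\
&(\DD_tX)^2-f(\DD_xX)^2=-\tilde f\big((\DD_tT)^2-f(\DD_xT)^2\big)\ne0.
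\end{split}
\end{gather}
The first equation splits with respect to $u_t$ and $u_x$ into
\[
T_uX_u=0,\quad T_uX_t+T_tX_u=0,\quad T_uX_x+T_xX_u=0,\quad T_tX_t=fT_xX_x.
\]
If $T_u\ne0$, then $X$ is constant, which is impossible. Hence $T_u=0$, and likewise $X_u=0$.
The second equation in~\eqref{eq:symbol} now shows that $f_u=0$ implies $\tilde f_{\tilde u}=0$,
and the converse follows by inverting the transformation.
If $f_u\ne0$, then $T_tX_t=T_xX_x=0$, so either $T_x=X_t=0$ or $T_t=X_x=0$.
In the first case $T_t^2\tilde u_{\tilde t\tilde t}=U_uu_{tt}+E^t$ and $X_x^2\tilde u_{\tilde x\tilde x}=U_uu_{xx}+E^x$, which gives~\eqref{eq:trans}.
\end{proof}

Thus $\VV_0$ and $\VV_1$ can be studied separately, and all their Lie symmetries are projectable to the $(t,x)$-plane.
We denote by~$\fg$ the maximal Lie invariance algebra of an equation and by~$\fs$ its projection to this plane. For $Q\in\fg$ we write
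\[
Q=v+\eta\p_u,\qquad v=\tau\p_t+\xi\p_x,\qquad \sigma:=\tau_t+\xi_x.
\]

\section{Equivalence groups and determining equations}\label{sec:equiv}

We describe the admissible transformations of $\VV_1$, $\NN_1$ and $\VV_0$ in turn.
In each case the determining equations for Lie symmetries are obtained by linearizing the transformation rule at the identity.

\medskip\noindent{\it The class $\VV_1$.}
Since $f_u\ne0$, we can take $\frac12\ln|f|$ as the new dependent variable.
Then $f=\ve\e^{2u}$, and the equation can be written as
\begin{equation}\label{eq:R}
\e^{-u}\big(u_{tt}-\tfrac12u_t^2\big)-\ve\e^{u}\big(u_{xx}+\tfrac12u_x^2\big)=G(t,x,u,u_t,u_x).
\end{equation}

\begin{proposition}\label{pro:V1}
The class~\eqref{eq:R} is normalized.
Its equivalence group is generated by $\tilde t=x$, $\tilde x=t$, $\tilde u=-u$, $\tilde G=\ve G$ and by the transformations
\[
\tilde t=T(t),\quad \tilde x=X(x),\quad \tilde u=u+\ln|X_x/T_t|,\quad
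|T_tX_x|\,\tilde G=G-\e^{-u}\{T,t\}-\ve\e^u\{X,x\},
\]
where $T_tX_x\ne0$ and $\{\cdot,\cdot\}$ is the Schwarzian derivative.
\end{proposition}

\begin{proof}
The rule for $f$ in~\eqref{eq:trans} determines $\tilde u$ and preserves~$\ve$.
It remains to note that
\[
T_t^2\big(\tilde u_{\tilde t\tilde t}-\tfrac12\tilde u_{\tilde t}^2\big)=u_{tt}-\tfrac12u_t^2-\{T,t\},\quad
X_x^2\big(\tilde u_{\tilde x\tilde x}+\tfrac12\tilde u_{\tilde x}^2\big)=u_{xx}+\tfrac12u_x^2+\{X,x\}.\qedhere
\]
\end{proof}

The Lie symmetries of~\eqref{eq:R} are therefore the vector fields $Q=\tau(t)\p_t+\xi(x)\p_x+(\xi_x-\tau_t)\p_u$ such that
\begin{gather}\label{eq:detV1}
Q_{(1)}G+\sigma G=-\e^{-u}\tau_{ttt}-\ve\e^u\xi_{xxx},\\\nonumber
Q_{(1)}=Q-(\tau_{tt}+\tau_tu_t)\p_{u_t}+(\xi_{xx}-\xi_xu_x)\p_{u_x}.
\end{gather}

\medskip\noindent{\it The class $\NN_1$.}
If neither $g$ nor $\tilde g$ involves derivatives, then the coefficients of $u_t^2$, $u_t$, $u_x^2$ and $u_x$ in $E^t$ and $E^x$ vanish.
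This proves the following statement.

\begin{proposition}\label{pro:N1}
The class $\NN_1$ is normalized.
Its equivalence group is generated by the permutation of~$t$ and~$x$ and by the transformations
\[
\tilde t=T(t),\quad \tilde x=X(x),\quad \tilde u=C|T_tX_x|^{1/2}u+U^0(t,x),\qquad CT_tX_x\ne0,
\]
with constant~$C$, which act on $(f,g)$ according to~\eqref{eq:trans}.
\end{proposition}

Here the Lie symmetries have $\tau=\tau(t)$, $\xi=\xi(x)$ and $\eta=(\frac12\sigma+c)u+\chi(t,x)$ with a constant~$c$, and they satisfy
\begin{gather}
Qf=2(\xi_x-\tau_t)f,\label{eq:detf}\\
Qg=(\eta_u-2\tau_t)g+\eta_{tt}-f\eta_{xx}.\label{eq:detg}
\end{gather}
The constant $c=\eta_u-\frac12\sigma$ vanishes for commutators.
It is preserved by equivalence transformations, which add $\frac12v\ln|T_tX_x|$ to both $\eta_u$ and $\frac12\sigma$.

\medskip\noindent{\it The class $\VV_0$.}
Using characteristic or isothermal coordinates, we set $f=\ve$. The equation then takes the form
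\begin{equation}\label{eq:S}
\Box_Au:=(\p_t+a)^2u-\ve(\p_x+b)^2u=F(t,x,u),\qquad F_{uu}\ne0,
\end{equation}
where $A=a(t,x)\,\dd t+b(t,x)\,\dd x$. We put $\Box=\p_t^2-\ve\p_x^2$.
The words ``conformal'' and ``null'' refer to the metric $\dd t^2-\ve\,\dd x^2$.
For $\ve=1$ we also use the null coordinates $y=t+x$ and $z=t-x$, absorbing constant factors into~$F$.
With $*\dd t=\dd x$ and $*\dd x=\ve\,\dd t$ we have
\begin{equation}\label{eq:cov}
(\Box_Au)\,\dd t\wedge\dd x=(\dd+A\wedge{})*(\dd u+uA).
\end{equation}

\begin{proposition}\label{pro:V0}
The class~\eqref{eq:S} is normalized. Its admissible transformations consist of a conformal map $\varphi=(T,X)$
and of $\tilde u=U^1(t,x)u+U^0(t,x)$ with $U^1\ne0$. They preserve $\ve$, and
\[
\varphi^*\tilde A=A':=A-\dd\ln|U^1|,\qquad (T_t^2-\ve T_x^2)\tilde F=U^1F+\Box_{A'}U^0.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:symbol}, $\varphi$ is conformal.
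The only term of $\Box U$ that is quadratic in the gradient is $U_{uu}(u_t^2-\ve u_x^2)$, so $U_{uu}=0$.
The formulas follow from~\eqref{eq:cov}, because $\varphi$ preserves $*$ up to sign and $\Box_{A'}(U^1u)=U^1\Box_Au$.
\end{proof}

The Lie symmetries of~\eqref{eq:S} are the vector fields $Q=v+(\alpha u+\beta)\p_u$, where $\alpha$ and $\beta$ depend on $(t,x)$, such that
\begin{equation}\label{eq:detS}
\tau_t=\xi_x,\quad \xi_t=\ve\tau_x,\quad \mathcal L_vA+\dd\alpha=0,\quad QF=(\alpha-\sigma)F+\Box_A\beta.
\end{equation}
Here $\mathcal L_v$ is the Lie derivative. Note that $\Box\sigma=0$. Differentiating the last equation in~$u$ gives
\begin{equation}\label{eq:star}
(\alpha u+\beta)F_{uu}=-\sigma F_u-vF_u.
\end{equation}

\begin{lemma}\label{lem:finite}
For every equation from~$\VV$, the projection $\fg\to\fs$ is an isomorphism.
In~$\VV_1$ we have $\dim\fg\leqslant6$.
Near a generic point, an equation from~$\VV_0$ either has $\dim\fg\leqslant4$ or is equivalent to the Liouville equation $\Box u=\ve'\e^u$.
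In the finite-dimensional cases, a symmetry on a connected domain is determined by a finite jet of~$v$ at one point.
\end{lemma}

\begin{proof}
For~\eqref{eq:R} the field $Q$ is determined by~$v$, and for~\eqref{eq:S} the same follows from~\eqref{eq:star}.

Evaluating~\eqref{eq:detV1} at two values of~$u$, we express $\tau_{ttt}$ and $\xi_{xxx}$
linearly in terms of $\tau$, $\tau_t$, $\tau_{tt}$, $\xi$, $\xi_x$ and $\xi_{xx}$.
These six functions thus satisfy a closed linear first-order system, which proves the claims for~$\VV_1$.

For~\eqref{eq:S} it suffices to express $\dd\sigma$ linearly in terms of $\tau$, $\xi$, $\tau_t$ and $\tau_x$.
Indeed, these four functions then satisfy a closed system, since $2\tau_{tt}=\sigma_t$, $2\tau_{tx}=\sigma_x$ and $\tau_{xx}=\ve\tau_{tt}$.
Put $R=F_u/F_{uu}$, so that $\alpha u+\beta=-\sigma R-(vF_u)/F_{uu}$.
If $R_{uu}\ne0$, two differentiations in~$u$ express $\sigma$ linearly in $(\tau,\xi)$.
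If $R_{uu}=0$ and $R_u\ne0$, then $\alpha+R_u\sigma$ is linear in $(\tau,\xi)$, and $\dd\alpha=-\mathcal L_vA$ gives~$\dd\sigma$.

If $R_u=0$, an affine change of~$u$ makes $F=\ve'\e^u+F^0(t,x)$. Then \eqref{eq:detS} and~\eqref{eq:star} give
\begin{equation}\label{eq:exp}
\alpha=0,\quad \beta=-\sigma,\quad \mathcal L_vA=0,\quad vF^0+\sigma F^0+\Box_A\sigma=0.
\end{equation}
There are three possibilities.
\begin{itemize}\itemsep=0ex
\item If $\rho:=a^2-\ve b^2\ne0$, the invariance of $A\wedge*A=\rho\,\dd t\wedge\dd x$ gives $\sigma=-v\rho/\rho$.
\item If $A$ is nonzero and null, we can assume that $A=h\,\dd z$ and $v=\phi(y)\p_y+\psi(z)\p_z$.
Then $\psi_z=-vh/h$, which determines $\sigma_z=\psi_{zz}$.
The last equation in~\eqref{eq:exp} determines~$\sigma_y$, since $\Box_A\sigma=4h\sigma_y+2h_y\sigma$.
\item If $A=0$, then either $F^0\ne0$ and $\sigma=-vF^0/F^0$, or we have the Liouville equation.\qedhere
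\end{itemize}
\end{proof}

By Lemma~\ref{lem:finite}, a finite-dimensional $\fg$ can only grow when the domain shrinks, and its dimension is bounded.
We always choose the domain so small that $\fg$ no longer changes.

\section{Results of classifications}\label{sec:results}

\begin{theorem}\label{thm:main}
Tables~\ref{tab:V1}, \ref{tab:N1} and~\ref{tab:V0} give the complete group classifications
of the classes $\VV_1$, $\NN_1$ and $\VV_0$, respectively, up to point transformations.
More precisely, the following holds for each of these classes.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] Near a generic point, every equation with $\fg\ne\{0\}$ is equivalent to an equation in the table
whose maximal Lie invariance algebra is the listed one.
\item[\rm(ii)] Every equation in the table admits the listed algebra.
In the cases without parameter functions this algebra is always maximal.
In each of the other cases it is maximal for some values of the parameter functions.
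\item[\rm(iii)] Equations from different cases whose listed algebras are maximal are inequivalent.
\end{enumerate}
\end{theorem}

\begin{table}[!ht]\small\renewcommand{\arraystretch}{1.25}
\caption{Group classification of $\VV_1$ in the form~\eqref{eq:R}}\label{tab:V1}
\begin{center}
\begin{tabular}{|r|l|l|}\hline
N & $G$ & Basis of $\fs$\\\hline
1 & $\hat G(x,u,u_t,u_x)$ & $\p_t$\\
2 & $\hat G(s,u,u_t,u_x)$ & $\p_t+\p_x$\\\hline
3 & $\hat G(u,u_t,u_x)$ & $\p_t$, $\p_x$\\
4 & $\e^u\hat G(x,\e^{-u}u_t,u_x)$ & $\p_t$, $t\p_t$\\
5 & $x^{-2}\hat G(u,xu_t,xu_x)$ & $\p_t$, $t\p_t+x\p_x$\\
6 & $s^{-2}\hat G(u,su_t,su_x)$ & $\p_t+\p_x$, $t\p_t+x\p_x$\\\hline
7 & $u_x^2\,\hat G(u,u_t/u_x)$ & $\p_t$, $\p_x$, $t\p_t+x\p_x$\\
8 & $\e^{mu}\hat G\big(\e^{-(m+1)u/2}u_t,\e^{-(m-1)u/2}u_x\big)$ & $\p_t$, $\p_x$, $(m+1)t\p_t+(m-1)x\p_x$\\
9 & $\e^u\hat G(x,u_x)$ & $\p_t$, $t\p_t$, $t^2\p_t$\\
10 & $s^{-2}\hat G\big(\e^{-u/2}(su_t-2),\e^{u/2}(su_x-2)\big)$ & $\p_t+\p_x$, $t\p_t+x\p_x$, $t^2\p_t+x^2\p_x$\\\hline
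11 & $\e^uu_x^2\,\hat G(\e^{-u}u_t/u_x)$ & $\p_t$, $t\p_t$, $\p_x$, $x\p_x$\\
12 & $\e^u\hat G(u_x)$ & $\p_t$, $t\p_t$, $t^2\p_t$, $\p_x$\\\hline
13 & $\nu\e^uu_x^2$ & $\p_t$, $t\p_t$, $t^2\p_t$, $\p_x$, $x\p_x$\\\hline
14 & $0$ & $\p_t$, $t\p_t$, $t^2\p_t$, $\p_x$, $x\p_x$, $x^2\p_x$\\\hline
\end{tabular}
\end{center}
Here $s=x-t$, the function $\hat G$ is arbitrary, and $m\geqslant0$ and $\nu\ne0$ are constants.
A field $\tau\p_t+\xi\p_x$ stands for the symmetry $\tau\p_t+\xi\p_x+(\xi_x-\tau_t)\p_u$.
\end{table}

\begin{table}[!ht]\small\renewcommand{\arraystretch}{1.25}
\caption{Group classification of $\NN_1$: $u_{tt}=f(t,x,u)u_{xx}+g(t,x,u)$, $f_u\ne0$}\label{tab:N1}
\begin{center}
\begin{tabular}{|r|l|l|l|}\hline
N & $f$ & $g$ & Basis of $\fg$\\\hline
1 & $\hat f(s,\omega)$ & $\e^{\delta't}\hat g(s,\omega)$ & $\p_t+\delta\p_x+\delta'u\p_u$\\\hline
2 & $\hat f(\omega)$ & $\e^{\delta t+\delta'x}\hat g(\omega)$ & $\p_t+\delta u\p_u$, $\p_x+\delta'u\p_u$\\
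3 & $\hat f(\omega)$ & $|s|^{q-2}\hat g(\omega)$ & $\p_t+\delta\p_x$, $t\p_t+x\p_x+qu\p_u$\\
4 & $\hat f(x)|u|^p$ & $0$ & $\p_t$, $pt\p_t-2u\p_u$\\
5 & $\ve\e^u$ & $\hat g(x)\e^u$ & $\p_t$, $t\p_t-2\p_u$\\\hline
6 & $\hat f(x)u^{-4}$ & $0$ & $\p_t$, $2t\p_t+u\p_u$, $t^2\p_t+tu\p_u$\\
7 & $\ve\e^{\delta x}|u|^p$ & $\nu uf$ & $\p_t$, $pt\p_t-2u\p_u$, $p\p_x-\delta u\p_u$\\
8 & $\ve\e^u$ & $\nu x^{-2}\e^u$ & $\p_t$, $t\p_t-2\p_u$, $x\p_x+2\p_u$\\
9 & $\ve\e^u$ & $\ve'\e^{qu}$ & $\p_t$, $\p_x$, $qt\p_t+(q-1)x\p_x-2\p_u$\\
10 & $\ve|u|^p$ & $\ve'|u|^q$ & $\p_t$, $\p_x$, $(1-q)t\p_t+(1+p-q)x\p_x+2u\p_u$\\
11 & $\hat f(u)$ & $0$ & $\p_t$, $\p_x$, $t\p_t+x\p_x$\\
12 & $\ve\e^\omega$ & $(\nu\e^{\omega/2}-4\ve\e^\omega-4)/s$ & $\p_t+\p_x$, $t\p_t+x\p_x+u\p_u$,\\
 & & & $t^2\p_t+x^2\p_x+\big((t+x)u+4s^2\big)\p_u$\\\hline
13 & $\ve\e^{\delta x}u^{-4}$ & $\nu uf$ & $\p_t$, $2t\p_t+u\p_u$, $t^2\p_t+tu\p_u$, $4\p_x+\delta u\p_u$\\
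14 & $\ve|u|^p$ & $0$ & $\p_t$, $\p_x$, $pt\p_t-2u\p_u$, $px\p_x+2u\p_u$\\
15 & $\ve\e^u$ & $0$ & $\p_t$, $\p_x$, $t\p_t-2\p_u$, $x\p_x+2\p_u$\\\hline
16 & $\ve u^{-4}$ & $0$ & $\p_t$, $2t\p_t+u\p_u$, $t^2\p_t+tu\p_u$, $\p_x$, $2x\p_x-u\p_u$\\\hline
\end{tabular}
\end{center}
Here $p\ne0$, $q$ and $\nu$ are constants, with the following notation and constraints.
Case~1: $s=x-\delta t$, $\omega=\e^{-\delta't}u$.
Case~2: $\omega=\e^{-\delta t-\delta'x}u$, $\delta\leqslant\delta'$.
Case~3: $s=x-\delta t$, $\omega=|s|^{-q}u$.
Case~4: $p\ne-4$.
Case~7: $p\ne-4$, $\delta+(p-4)^2\nu\ne0$.
Case~8: $\nu\ne0$.
Case~9: $q\geqslant\frac12$.
Case~10: $p>0$, $q\notin\{1,p+1\}$.
Case~11: $\hat f/\hat f_u$ is not affine.
Case~12: $s=x-t$, $\omega=u/s$.
Case~13: $\delta+64\nu\ne0$.
Case~14: $p>0$, $p\ne4$.
\end{table}

\begin{table}[!ht]\small\renewcommand{\arraystretch}{1.25}
\caption{Group classification of $\VV_0$}\label{tab:V0}
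\begin{center}
\begin{tabular}{|r|l|l|}\hline
N & Equation & Basis of $\fg$\\\hline
1 & $\Box u+\hat a(x)u_t=\hat F(x,u)$ & $\p_t$\\
2 & $u_{yz}+\hat a(z)u_z=\hat F(z,u)$ & $\p_y$\\\hline
3 & $\Box u+u_t=\hat F(u)$ & $\p_t$, $\p_x$\\
4 & $u_{yz}+u_z=\hat F(u)$ & $\p_y$, $\p_z$\\
5 & $\Box u+x^{-1}(pu_t+qu_x)=x^{-2}\hat F(u)$ & $\p_t$, $t\p_t+x\p_x$\\
6 & $u_{yz}+z^{-1}(pu_y+qu_z)=z^{-2}\hat F(u)$ & $\p_y$, $y\p_y+z\p_z$\\\hline
7 & $\Box u=\hat F(u)$ & $\p_t$, $\p_x$, $x\p_t+\ve t\p_x$\\
8 & $\Box u=x^{-2}\hat F(u)$ & $\p_t$, $t\p_t+x\p_x$, $(t^2+\ve x^2)\p_t+2tx\p_x$\\
9 & $u_{tt}+u_{xx}=(1+t^2+x^2)^{-2}\hat F(u)$ & $x\p_t-t\p_x$, $(1+t^2-x^2)\p_t+2tx\p_x$,\\
 & & $2tx\p_t+(1-t^2+x^2)\p_x$\\
10 & $u_{yz}=\e^{u/z}$ & $\p_y$, $y\p_y-z\p_u$, $z\p_z+u\p_u$\\\hline
11 & $\Box u=\ve'|u|^q$ & $\p_t$, $\p_x$, $x\p_t+\ve t\p_x$, $(1-q)(t\p_t+x\p_x)+2u\p_u$\\\hline
12 & $\Box u=\ve'\e^u$ & $\tau\p_t+\xi\p_x-2\tau_t\p_u$ with $\tau_t=\xi_x$, $\xi_t=\ve\tau_x$\\\hline
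\end{tabular}
\end{center}
Here $\hat F_{uu}\ne0$. In Cases~5 and~6, $(p,q)\ne(0,0)$, and in Case~11, $q\notin\{0,1\}$.
\end{table}

The substitution $w=\e^{-u/2}$ in Cases~13 and~14 of Table~\ref{tab:V1} gives the most symmetric equations in a simple form.

\begin{corollary}\label{cor:max}
Near a generic point, an equation from $\VV_1$ has $\dim\fg\geqslant5$ if and only if it is point-equivalent to
\[
w_{tt}=\ve w^{-4}w_{xx}+\kappa w^{-5}w_x^2
\]
for some constant~$\kappa$.
If $\kappa=-2\ve$, then $\fg\simeq{\rm sl}(2,\mathbb R)\oplus{\rm sl}(2,\mathbb R)$. Otherwise $\dim\fg=5$.
\end{corollary}

These equations belong to the family considered in~\cite{AMW}, for the value of the space dimension that is excluded there.
The content of the corollary is that $\VV_1$ has no other equations with so many symmetries.

\begin{theorem}\label{thm:contact}
Suppose that two equations from~$\VV$ have sources $g$ that are affine in $(u_t,u_x)$.
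Then every contact transformation between them is the prolongation of a point transformation.
\end{theorem}

\begin{proposition}\label{pro:reduce}
Every equation from $\VV_0$ is locally point-equivalent to an equation from~$\NN_0$.
\end{proposition}

Combining these two statements with Theorem~\ref{thm:main} gives the following result.

\begin{corollary}\label{cor:N}
Tables~\ref{tab:N1} and~\ref{tab:V0} together classify the Lie symmetries and the infinitesimal contact symmetries of the nonlinear equations
$u_{tt}=f(t,x,u)u_{xx}+g(t,x,u)$, up to both point and contact equivalence.
Apart from the equations equivalent to the Liouville equation, the symmetry algebras have dimension at most five.
\end{corollary}

\begin{remark}
If an equation from $\NN_1$ is equivalent to one from~$\mathcal W$, then it has a nonzero symmetry with $c=0$ and with $\tau=0$ or $\xi=0$.
In Table~\ref{tab:N1} there is no such symmetry in Case~1 with $(\delta,\delta')\ne(0,0)$, in Case~2 with $\delta=\delta'=1$,
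in Case~3 with $\delta=1$ and in Case~12. These cases thus have no counterparts in~\cite{VBP}.
The remaining equations do not involve~$t$, and they recover the part of \cite[Table~1]{VBP} with $f_u\ne0$ up to point equivalence.
Our Cases~7 and~8 also make explicit the maximality conditions for Cases~9 and~10 of that table.
\end{remark}

\section{Contact transformations and removal of first-order terms}\label{sec:contact}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
In this proof $p=u_t$, $q=u_x$ and $\lambda^2=f$. If $f<0$, we complexify the tangent bundle.
Let $\theta=\dd u-p\,\dd t-q\,\dd x$, $\hat\DD_t=\p_t+p\p_u$ and $\hat\DD_x=\p_x+q\p_u$.
The equation~\eqref{eq:main} is the Monge--Amp\`ere equation defined by the form
$\Psi=\dd p\wedge\dd x+f\,\dd q\wedge\dd t-g\,\dd t\wedge\dd x$.
Its characteristic distributions are the kernels in $\ker\theta$ of the two degenerate forms $\Psi\mp\lambda\,\dd\theta$, namely
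\[
C_\pm=\langle Y_\pm,V_\pm\rangle,\qquad Y_\pm=\hat\DD_t\mp\lambda\hat\DD_x+g\p_p,\qquad V_\pm=\p_q\mp\lambda\p_p.
\]
The equation determines the pencil spanned by $\Psi$ and $\dd\theta$ on $\ker\theta$.
Hence a contact transformation between two such equations maps the unordered pair $\{C_+,C_-\}$ of one to that of the other~\cite{KLR}.
We will recover the lines $\langle V_\pm\rangle$ from this pair.

We have $[V_+,Y_+]=-2\lambda Z_+$, where
\[
Z_+=\p_u-k\p_p,\qquad k=\frac{V_+g+Y_+\lambda}{2\lambda}.
\]
The derived distribution $C_+'=\langle Y_+,V_+,Z_+\rangle$ is therefore complementary to~$C_-$.
For a section $W$ of~$C_+$, let $N_+W$ be the projection of $[W,Z_+]$ to~$C_-$ along~$C_+'$.
This defines a bundle map $N_+\colon C_+\to C_-$.
Another choice of a section of $C'_+$ transversal to~$C_+$ multiplies $N_+$ by a nonvanishing function.
The map $N_-\colon C_-\to C_+$ is defined in the same way, with $-\lambda$ in place of~$\lambda$.

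Since $g$ is affine in $(p,q)$, we have $V_+^2g=0$.
Also $V_+Y_+\lambda=-2\lambda\lambda_u$, so $V_+k=-\lambda_u$. It follows that
\[
[V_+,Z_+]=2\lambda_u\p_p,\qquad [Y_+,Z_+]=\lambda_u\hat\DD_x+kZ_++h\p_p,\qquad h:=k^2-Y_+k+kg_p-g_u.
\]
Modulo $C_+$, we have $2\lambda\p_p\equiv V_-$ and $2\lambda\hat\DD_x\equiv Y_-$. With $\mu=\lambda_u/\lambda$ we obtain
\[
N_+V_+=\mu V_-,\qquad N_+Y_+=\frac\mu2\,Y_-+\frac h{2\lambda}V_-.
\]
The formulas for $N_-$ are analogous, with the same~$\mu$.

For an equation from $\VV_1$ we have $\mu\ne0$, so $N_\pm$ are invertible.
The map $N_-N_+$ has the eigenvalues $\mu^2$ and $\mu^2/4$, and $V_+$ is an eigenvector for the first one.
Thus $\langle V_+\rangle$ is the eigenline whose eigenvalue is four times the other eigenvalue.
This description does not depend on the scaling of~$N_\pm$.

For an equation from $\VV_0$ we have $\mu=0$, and $k$ and $g_p$ depend only on $(t,x)$. Hence $h_u=-g_{uu}\ne0$.
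On a dense open set, $N_+$ then has rank one and kernel $\langle V_+\rangle$.

The rank of $N_\pm$ distinguishes the two situations, and $\langle V_-\rangle$ is characterized symmetrically.
The contact transformation therefore preserves $\langle V_+,V_-\rangle=\langle\p_p,\p_q\rangle$ on a dense set, and by continuity everywhere.
Its $t$-, $x$- and $u$-components then do not depend on $(p,q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:reduce}]
Start from~\eqref{eq:S}, and choose a local solution $\vartheta$ of $\Box\vartheta=b_t-a_x$. Then $\dd{*\dd\vartheta}=\dd A$.
Put $\omega=\cosh\vartheta\,\dd t+\sinh\vartheta\,\dd x$ if $\ve=1$, and $\omega=\cos\vartheta\,\dd t+\sin\vartheta\,\dd x$ if $\ve=-1$.
In both cases
\[
\dd\omega=-{*\dd\vartheta}\wedge\omega,\qquad \dd{*\omega}=-{*\dd\vartheta}\wedge*\omega.
\]
Choose positive integrating factors $m$ and $n$ such that $m\omega=\dd T$ and $n{*\omega}=\dd X$. Then $(T,X)$ are orthogonal coordinates, and
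\begin{equation}\label{eq:mn}
(\dd\ln m-*\dd\vartheta)\wedge\dd T=0,\qquad (\dd\ln n-*\dd\vartheta)\wedge\dd X=0.
\end{equation}
The form $A'=*\dd\vartheta-\frac12\dd\ln(mn)$ differs from $A$ by a closed form.
By Proposition~\ref{pro:V0}, multiplying $u$ by a function of $(t,x)$ replaces $A$ with~$A'$.

Up to a zeroth-order term, $(\Box_{A'}u)\,\dd t\wedge\dd x$ equals $Lu:=\dd{*\dd u}+2A'\wedge*\dd u$.
Since $*\dd T=(m/n)\,\dd X$ and $*\dd X=\ve(n/m)\,\dd T$, the equations~\eqref{eq:mn} give
\[
LT=-\frac{2m}n(\dd\ln n-*\dd\vartheta)\wedge\dd X=0,\qquad
LX=-\frac{2\ve n}m(\dd\ln m-*\dd\vartheta)\wedge\dd T=0.
\]
In the coordinates $(T,X)$, the operator $L$ thus has no first-order terms. By orthogonality it has no mixed derivative either.
The transformed equation belongs to~$\NN_0$.
\end{proof}

\section{Classification of appropriate subalgebras}\label{sec:subalg}

We use Lie's theorem on vector fields on the line \cite[Theorem~2.70]{Olv}.
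Near a generic point and in a suitable coordinate, every finite-dimensional Lie algebra of such vector fields is one of
\[
\fa_0=\{0\},\quad \fa_1=\langle\p_t\rangle,\quad \fa_2=\langle\p_t,t\p_t\rangle,\quad \fa_3=\langle\p_t,t\p_t,t^2\p_t\rangle.
\]
The same holds for complex Lie algebras of holomorphic vector fields.
In $\fa_i\oplus\fa_j$, the first summand acts on~$t$ and the second on~$x$.
The next two lemmas are classical in substance, and we prove them in the form that we need.

\begin{lemma}\label{lem:alg}
Let $\fs\ne\{0\}$ be a finite-dimensional Lie algebra of vector fields $\tau(t)\p_t+\xi(x)\p_x$.
Near a generic point, up to reparameterizations of~$t$ and of~$x$ and their permutation, $\fs$ is exactly one of the following algebras:
\begin{enumerate}\itemsep=0ex
\item[\rm(F)] $\langle\p_t+\delta\p_x\rangle$, \ $\langle\p_t,\p_x\rangle$, \ $\langle\p_t+\delta\p_x,\,t\p_t+x\p_x\rangle$;
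\item[\rm(I)] $\fa_i\oplus\fa_j$ with $i\in\{2,3\}$ and $0\leqslant j\leqslant i$;
\item[\rm(II)] $\langle\p_t,\,\p_x,\,t\p_t+kx\p_x\rangle$ with $0<|k|\leqslant1$;
\item[\rm(III)] $\langle\p_t+\p_x,\,t\p_t+x\p_x,\,t^2\p_t+x^2\p_x\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that the projections of $\fs$ to the two lines are $\fa_i$ and $\fa_j$ with $i\geqslant j$.
By Goursat's lemma, $\fs$ consists of the pairs that are matched by an isomorphism between a quotient of~$\fa_i$ and a quotient of~$\fa_j$.
Let $d$ be the dimension of these quotients.

If $d=0$, then $\fs=\fa_i\oplus\fa_j$.
If $d=1$, then $i,j\in\{1,2\}$ since $\fa_3$ is simple.
This gives $\langle\p_t+k\p_x\rangle$, $\langle\p_t,t\p_t+k\p_x\rangle$ or $\langle\p_t,\p_x,t\p_t+kx\p_x\rangle$ with $k\ne0$.
A change of~$x$ reduces the first two algebras to type~(F). In the third one, the permutation of $t$ and~$x$ inverts~$k$.
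If $d\geqslant2$, then $i=j=d$ and $\fs$ is the graph of an automorphism of~$\fa_d$.
Such an automorphism is induced by an affine map if $d=2$ and by a M\"obius map if $d=3$, so it can be made the identity.

The listed algebras are distinguished by $\dim\fs$, by the pair $\{i,j\}$ and, in type~(II),
by the ratio of the eigenvalues of the adjoint action on $[\fs,\fs]$.
\end{proof}

In null coordinates, Lemma~\ref{lem:alg} also classifies finite-dimensional algebras of conformal vector fields for $\ve=1$.
For $\ve=-1$ we have the following analogue.

\begin{lemma}\label{lem:ell}
Let $\ve=-1$, and let $\fs$ be a Lie algebra of conformal vector fields with $1\leqslant\dim\fs\leqslant4$.
Near a generic point, up to conformal maps, one of the following holds:
\begin{enumerate}\itemsep=0ex
\item[\rm(F)] $\fs$ is $\langle\p_t\rangle$, $\langle\p_t,\p_x\rangle$ or $\langle\p_t,t\p_t+x\p_x\rangle$;
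\item[\rm(II)] $\fs$ contains $\p_t$, $\p_x$ and a linear vector field with an invertible matrix;
\item[\rm(III)] $\fs$ is the algebra of Case~8 or of Case~9 in Table~\ref{tab:V0}.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify conformal fields with holomorphic fields in $w=t+{\rm i}x$. We can assume that $\fs+{\rm i}\fs$ is the complex algebra~$\fa_j$.
If $j=1$, then $\fs$ consists of translations.
If $j=2$, then $\fs$ consists of fields $(\kappa w+\kappa_0)\p_w$ and is non-abelian, so it contains a nonzero translation.
If it contains all translations, it is of type~(II).
Otherwise a rotation makes its translations real. Then all $\kappa$ are real, and a shift of~$w$ gives $\langle\p_t,t\p_t+x\p_x\rangle$.
If $j=3$, then $\fs\cap{\rm i}\fs$ is a proper ideal of ${\rm sl}(2,\mathbb C)$ and hence zero.
Thus $\fs$ is a real form, and it is conjugate to ${\rm sl}(2,\mathbb R)$ or ${\rm su}(2)$.
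\end{proof}

The last lemma simplifies the $u$-components of symmetries.

\begin{lemma}\label{lem:gauge}
Let $\mathfrak h$ be a Lie algebra of vector fields $v+(\alpha u+\beta)\p_u$ whose projection to the $(t,x)$-plane has constant rank.
Suppose that for each element of $\mathfrak h$, the functions $\alpha$ and $\beta$ vanish wherever $v$ does.
Then locally a shift $u\mapsto u-h_0(t,x)$ makes $\beta=0$ for all elements of~$\mathfrak h$,
and an affine change of~$u$ makes $\alpha=\beta=0$.
\end{lemma}

\begin{proof}
The algebra spans an involutive distribution whose leaves project diffeomorphically onto the orbits in the plane.
Take a transversal to these orbits, which is a point or a curve.
The leaves through the graph of a function on the transversal form an invariant surface $u=h(t,x)$.
Choose two disjoint such surfaces, $u=h_0$ and $u=h_1$.
The required variables are $u-h_0$ and $(u-h_0)/(h_1-h_0)$.
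\end{proof}

The hypothesis holds automatically when the projections of a basis of~$\mathfrak h$ are pointwise independent.
This is so for the algebras of type~(F) near generic points.

\section{Lie-symmetry extensions}\label{sec:ext}

We now prove Theorem~\ref{thm:main}, one class at a time.

\subsection{The class $\VV_1$}

By Proposition~\ref{pro:V1}, all transformations used in Lemma~\ref{lem:alg} lift to equivalence transformations of the class~\eqref{eq:R}.
We can thus assume that $\fs$ is one of the algebras in that lemma.
These are exactly the algebras in Table~\ref{tab:V1}, where Case~8 comprises type~(II) with $k\ne1$ and, for $m=1$, the algebra $\fa_2\oplus\fa_1$.
This also proves~(iii).
All these algebras lie in $\fa_3\oplus\fa_3$, so \eqref{eq:detV1} reduces to
\begin{equation}\label{eq:rel}
Q_{(1)}G+\sigma G=0.
\end{equation}

We first find the dimension of their orbits in the first-order jet space.
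The field $Q_{(1)}$ vanishes at a point over $(t_0,x_0)$ if and only if
\[
\tau=\xi=0,\quad \tau_t=\xi_x,\quad \tau_{tt}=-u_t\tau_t,\quad \xi_{xx}=u_x\xi_x
\]
there. In $\fa_3\oplus\fa_3$ these conditions single out one element up to a multiplier.
As $(u_t,u_x)$ varies over an open set, the span of these elements contains both $(t-t_0)^2\p_t$ and $(x-x_0)^2\p_x$.
No listed algebra other than $\fa_3\oplus\fa_3$ contains both of these fields.
Hence a listed algebra of dimension~$d$ has generic orbits of dimension $\min(d,5)$.

For $d\leqslant5$, the general solution of~\eqref{eq:rel} is therefore $G=\rho\hat G$.
Here $\rho$ is any nonzero solution, and $\hat G$ is an arbitrary function of $5-d$ independent invariants.
Substitution shows that the prefactors and arguments in Table~\ref{tab:V1} are such solutions and invariants.
For instance, in Case~10 the last basis element acts by
\[
s\mapsto(t+x)s,\quad u\mapsto2s,\quad su_t-2\mapsto s(su_t-2),\quad su_x-2\mapsto-s(su_x-2).
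\]
For $G=\nu\e^uu_x^2$, the equation~\eqref{eq:detV1} reads $2\nu\e^uu_x\xi_{xx}=-\e^{-u}\tau_{ttt}-\ve\e^u\xi_{xxx}$.
It is equivalent to $\tau_{ttt}=\xi_{xxx}=\nu\xi_{xx}=0$. This gives Cases~13 and~14 and proves their maximality.

It remains to prove the maximality claim in Cases 1--12, where $d\leqslant4$.
Let $J$ be an argument of~$\hat G$ that involves $u_t$ or~$u_x$, and let $I_1,\dots,I_{4-d}$ be the other arguments. Take
\[
\hat G=\e^J+\e^{2J}+\sum_{j=1}^{4-d}I_j\e^{(j+2)J}.
\]
For fixed $(t,x,u)$, the function $J$ is a nonconstant rational function of $(u_t,u_x)$.
The powers of $\e^J$ are then linearly independent over the rational functions, so we can split~\eqref{eq:detV1} with respect to them.
The coefficients of $\e^J$ and $\e^{2J}$ give $Q_{(1)}J=0$ and $Q_{(1)}\rho+\sigma\rho=0$.
The remaining coefficients then give $Q_{(1)}I_j=0$.
Thus the whole algebra $\fg$ has $5-d$ independent invariants, and $\min(\dim\fg,5)\leqslant d$. Hence $\dim\fg=d$.

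\subsection{The class $\NN_1$}

By Proposition~\ref{pro:N1}, we can again take $\fs$ from Lemma~\ref{lem:alg}.
Shifts of~$u$ are equivalence transformations, so the first part of Lemma~\ref{lem:gauge} is available.
Since $\fg\simeq\fs$, commutation relations in $\fs$ hold in~$\fg$ as well. Recall that $c=0$ for commutators.

\medskip\noindent{\it Type~\rm(F).}
We make $\chi=0$ for all symmetries.
In the abelian cases, scalings of $t$ and~$x$ reduce each nonzero value of~$c$ to~$1$.
In the non-abelian cases, $c=0$ for the first basis element.
Integrating \eqref{eq:detf} and~\eqref{eq:detg} gives Cases 1--3.

\medskip\noindent{\it Type~\rm(I).}
The symmetry over $\p_t$ is a commutator, so we can reduce it to~$\p_t$.
The symmetry over $t\p_t$ is then $t\p_t+(\kappa u+\chi(x))\p_u$ with a constant~$\kappa$, and
\[
(\kappa u+\chi)f_u=-2f,\qquad (\kappa u+\chi)g_u=(\kappa-2)g-\chi_{xx}f.
\]

Suppose that $\kappa\ne0$. A shift of~$u$ makes $\chi=0$, and then $f=\hat f(x)|u|^p$ and $g=V(x)uf$ with $p=-2/\kappa$.
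For such an equation, \eqref{eq:detf} and~\eqref{eq:detg} are equivalent to $\chi=0$, $\tau_{ttt}=0$ and
\[
\xi\frac{\hat f_x}{\hat f}+\frac{p-4}2\xi_x+\frac{p+4}2\tau_t+pc=0,\qquad \xi_{xxx}+4V\xi_x+2V_x\xi=0.
\]
Hence $\fs=\fa_2\oplus\fm$ if $p\ne-4$, and $\fs=\fa_3\oplus\fm$ if $p=-4$. Here $\fm$ consists of the fields $\xi\p_x$ with
\begin{equation}\label{eq:m}
\Big(\xi\frac{\hat f_x}{\hat f}+\frac{p-4}2\xi_x\Big)_x=0,\qquad \xi_{xxx}+4V\xi_x+2V_x\xi=0.
\end{equation}
The transformations $\tilde x=X(x)$, $\tilde u=|X_x|^{1/2}u$ preserve this form of the equation.
\begin{itemize}
\item If $\fm=\{0\}$, take for $X$ the ratio of two independent solutions of $\phi_{xx}+V\phi=0$.
This makes $V=0$ and gives Cases~4 and~6. The value $\hat f=\exp(\e^x)$ shows that $\fm=\{0\}$ does occur.
\item If $\fm\ne\{0\}$, we can assume that $\p_x\in\fm$. Then, up to scalings, $\hat f=\ve\e^{\delta x}$ and $V=\nu$ is a constant.
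For $\zeta=\xi_x$ the system~\eqref{eq:m} becomes $2\delta\zeta+(p-4)\zeta_x=0$, $\zeta_{xx}+4\nu\zeta=0$.
It has a nonzero solution if and only if $\delta+(p-4)^2\nu=0$. Thus $\dim\fm=1$ exactly in Cases~7 and~13.
\item If $\dim\fm\geqslant2$, we can assume that $\p_x,x\p_x\in\fm$. Then $\zeta=1$ is a solution, so $\delta=\nu=0$.
We obtain $\fm=\fa_2$ for $p\ne4$ and $\fm=\fa_3$ for $p=4$.
The permutation of $t$ and~$x$ changes the sign of~$p$, which leaves Cases~14 and~16.
\end{itemize}

Suppose that $\kappa=0$. Then $\chi\ne0$, and a transformation with $X_x=\chi^{-2}$ followed by a scaling of~$u$ makes $\chi=-2$.
After a shift of~$u$ we have $f=\ve\e^u$ and $g=\hat g(x)\e^u$.
For such an equation, \eqref{eq:detf} gives $\eta=2(\xi_x-\tau_t)$. In particular $\eta_u=0$, so $\tau_{tt}=\xi_{xx}=0$.
The equation~\eqref{eq:detg} then reduces to $\xi\hat g_x+2\xi_x\hat g=0$.
If $\hat g=0$, we obtain Case~15.
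Otherwise there is at most one independent affine solution~$\xi$, and we can take it to be $1$ or~$x$.
These two values give Case~9 with $q=1$ and Case~8, respectively.
If there is no such solution, as for $\hat g=\e^x$, we obtain Case~5.

Note that $\fa_3\oplus\fa_3$ has not occurred.

\medskip\noindent{\it Type~\rm(II).}
The symmetries over $\p_t$ and $\p_x$ are commutators, and we reduce them to $\p_t$ and~$\p_x$.
Then $f$ and $g$ depend only on~$u$.
The third symmetry is $t\p_t+kx\p_x+(\kappa u+\chi)\p_u$ with constants $\kappa$ and~$\chi$, and
\[
(\kappa u+\chi)f_u=2(k-1)f,\qquad (\kappa u+\chi)g_u=(\kappa-2)g.
\]
If $\kappa=\chi=0$, then $k=1$ and $g=0$. This is Case~11, because an affine $f/f_u$ would lead to Cases 14--16.
Otherwise $f$ is a power or an exponential, and $g\ne0$ for the same reason.
For $\kappa\ne0$ we obtain Case~10, with $q-1=-2/\kappa\ne0$ and $q-p-1=-2k/\kappa\ne0$.
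For $\kappa=0$ we obtain Case~9 with $q\notin\{0,1\}$.
The permutation of $t$ and~$x$ acts by $(p,q)\mapsto(-p,q-p)$ in Case~10.
Combined with $u\mapsto-u$, it acts by $q\mapsto1-q$ in Case~9. This justifies the ranges of the parameters.

These three algebras are maximal.
In Case~11, \eqref{eq:detf} gives $\eta=0$ and $\tau_t=\xi_x$.
In Case~9, it gives $\eta=2(\xi_x-\tau_t)={\rm const}$, and \eqref{eq:detg} gives $q\eta=-2\tau_t$.
In Case~10, the functions $|u|^q$, $u$ and $|u|^pu$ are linearly independent.
Splitting gives $\chi=0$, $(1-q)\eta_u=2\tau_t$ and $(1+p-q)\eta_u=2\xi_x$, so $\eta_u$ is a constant.

\medskip\noindent{\it Type~\rm(III).}
The algebra is perfect, so $c=0$ on it. Let $s=x-t\ne0$ and $\omega=u/s$. By Lemma~\ref{lem:gauge} we can take
\[
Q^1=\p_t+\p_x,\quad Q^2=t\p_t+x\p_x+u\p_u,\quad Q^3=t^2\p_t+x^2\p_x+\big((t+x)u+\chi\big)\p_u.
\]
The relations $[Q^1,Q^3]=2Q^2$ and $[Q^2,Q^3]=Q^3$ give $\chi=\kappa s^2$ with a constant~$\kappa$.
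Invariance under $Q^1$ and $Q^2$ means that $f=\hat f(\omega)$ and $g=\hat g(\omega)/s$.
Since $Q^3\omega=\kappa s$, the equation~\eqref{eq:detf} for~$Q^3$ becomes $\kappa\hat f_\omega=4\hat f$. Hence $\kappa\ne0$.
Scaling $u$ and shifting it by a multiple of~$s$, we make $\kappa=4$ and $\hat f=\ve\e^\omega$.
The equation~\eqref{eq:detg} then becomes
\[
4\hat g_\omega=2\hat g+8-8\ve\e^\omega,\qquad\mbox{so}\qquad \hat g=\nu\e^{\omega/2}-4\ve\e^\omega-4.
\]
This is Case~12. By Lemma~\ref{lem:alg}, a larger algebra would project to $\fa_3\oplus\fa_3$, which does not occur.

\medskip\noindent{\it Maximality in Cases 1--3.}
In Cases 4--16, either $f/f_u$ is affine in~$u$, or $g$ is a linear combination of $1$, $u$, $f$ and $uf$ with coefficients depending on $(t,x)$.
Both properties are preserved by the equivalence group.
The algebras of Cases~2 and~3 are therefore maximal whenever $(\hat f,\hat g)$ has neither property.
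In Case~1, take $\hat f=\exp(\sin\omega+s\sin2\omega)$.
Since $Q\omega$ is affine in~$\omega$, the equation~\eqref{eq:detf} splits into $Q\omega=0$, $Qs=0$ and $\tau_t=\xi_x$.
Thus $\xi=\delta\tau$, and $\tau$ is a constant.

\medskip\noindent{\it Inequivalence.}
The type of dependence of $f$ on~$u$ (power, exponential or neither) is invariant.
Together with~$\fs$, it separates all the cases except Case~8 and Case~9 with $q=1$.
The constant $c$ is nonzero on the center of~$\fg$ in the former case and zero in the latter.

\subsection{The class $\VV_0$}

For the Liouville equation, \eqref{eq:exp} gives Case~12.
For the other equations $\dim\fs\leqslant4$, and we take $\fs$ from Lemma~\ref{lem:alg} in null coordinates or from Lemma~\ref{lem:ell}.
Both parts of Lemma~\ref{lem:gauge} are now available.

\medskip\noindent{\it Type~\rm(F).}
We make $Q=v$ for all symmetries. Then $\mathcal L_vA=0$ and $vF+\sigma F=0$.
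If $\fs=\langle\p_t\rangle$ or $\fs=\langle\p_y\rangle$, multiplying $u$ by a function of $x$ or of~$z$ removes one component of~$A$.
This gives Cases~1 and~2.
If $\fs$ consists of all translations, then $A$ is constant, and linear conformal maps lead to Cases~3 and~4.
The two non-abelian algebras give Cases~5 and~6.
In Cases 3--6 we have $A\ne0$, since otherwise the equation is equivalent to one of Cases~7 and~8 and has more symmetries.

\medskip\noindent{\it Type~\rm(II).}
We reduce the symmetries over the translations to $\p_t$ and~$\p_x$. Then $A$ is constant and $F=F(u)$.
By the commutation relations, the symmetry over the invertible linear field~$v$ has constant $\alpha$ and~$\beta$.
Hence $\mathcal L_vA=0$, which forces $A=0$.

For the equation $\Box u=F(u)$, every symmetry has constant~$\alpha$ and satisfies $\alpha u+\beta=-\sigma R$ with $R=F_u/F_{uu}$.
If $R$ is not affine, then $\sigma=\alpha=\beta=0$.
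If $R$ is constant, the same follows from~\eqref{eq:exp}, unless the equation is the Liouville equation.
Otherwise a shift of~$u$ makes $R=u/(q-1)$.
Then $\beta=0$ and $\sigma=(1-q)\alpha$, and \eqref{eq:detS} reduces to $\alpha(uF_u-qF)=0$.
We thus obtain Case~11 if $F$ is a power, and Case~7 otherwise.

\medskip\noindent{\it Type~\rm(I).}
Here $\ve=1$ and $\p_y,y\p_y\in\fs$.
As in Case~2, we can assume that $\p_y\in\fg$, $A=h(z)\,\dd y$ and $F=F(z,u)$.
The symmetry over $y\p_y$ has $\alpha=\alpha(z)$ and $\beta=\beta(z)$.
The condition $h\,\dd y+\dd\alpha=0$ gives $h=0$ and $\alpha={\rm const}$.
The equation is therefore $u_{yz}=F(z,u)$ with $(\alpha u+\beta)F_u=(\alpha-1)F$.

If $\alpha\ne0$, a shift of~$u$ gives $F=\hat F(z)|u|^q$, and a change of~$z$ leads to Case~11.
If $\alpha=0$, then $\beta\ne0$ and $F=\hat F(z)\e^{-u/\beta}$.
A constant $\beta$ gives the Liouville equation.
Otherwise we take $-\beta$ as the new~$z$, shift $u$ by a function of~$z$ and, if necessary, change the sign of~$y$. This gives Case~10.
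For that equation and $v=\phi(y)\p_y+\psi(z)\p_z$, the equation~\eqref{eq:star} gives $\psi=\alpha z$ and $\beta=-z\phi_y$.
Then \eqref{eq:detS} gives $\phi_{yy}=0$, so the listed algebra is maximal.

\medskip\noindent{\it Type~\rm(III).}
The algebra $\fs$ is the Killing algebra of the metric $\rho(\dd t^2-\ve\,\dd x^2)$ with $\rho=x^{-2}$ or $\rho=(1+t^2+x^2)^{-2}$.
This means that $v\rho+\sigma\rho=0$ for all $v\in\fs$.
Thus $\sigma$ vanishes wherever $v$ does, and by~\eqref{eq:star} so do $\alpha$ and~$\beta$.
Lemma~\ref{lem:gauge} gives $Q=v$.
The form $A$ is now invariant under the isotropy at each point, which is a rotation or a boost. Hence $A=0$ and $F=\rho\hat F(u)$.
These are Cases~8 and~9.
The only four-dimensional algebra found above is solvable.
The algebras of these two cases are therefore maximal unless the equation is equivalent to the Liouville equation.

\medskip\noindent{\it Maximality in the remaining cases.}
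In Cases 3--9, take $\hat F=\sin u$. The equation is then not equivalent to the Liouville equation, which settles Cases 7--9.
In Cases 3--6 we have $F_u=\rho(\cos u+{\rm const})$ in~\eqref{eq:S}, where $\rho$ is a constant multiple of $1$, $x^{-2}$ or~$z^{-2}$.
The equation~\eqref{eq:star} gives $\alpha=\beta=0$ and $v\rho+\sigma\rho=0$. So $v$ is a Killing field that preserves $A\ne0$.
In two dimensions, such a field is zero if it vanishes at one point. Hence $\dim\fg=2$.

In Cases~1 and~2, take $\hat F=\sin u+s\sin2u$ with $s=x$ or $s=z$, respectively.
Then \eqref{eq:star} splits into $\alpha=\beta=\sigma=0$ and $vs=0$, so $\dim\fg=1$.

\medskip\noindent{\it Inequivalence.}
The isomorphism type of~$\fs$ separates all the cases except the pairs (1,\,2), (3,\,4) and (5,\,6).
In each pair, a certain invariant object is null in the second case and non-null in the first.
For (1,\,2) this object is~$\fs$, and for (5,\,6) it is $[\fs,\fs]$.
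For (3,\,4) it is the form~$A$ in the gauge $Q=v$, which is unique up to affine changes of~$u$ with constant coefficients.
This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and discussion}

We have classified the Lie symmetries of all equations~\eqref{eq:main} with $f_u\ne0$
and of all nonlinear equations of this form with gradient-free sources.
For the second class, the classification holds up to contact equivalence as well.

The class $\mathcal W$ of~\cite{VBP} is not normalized, and some of its symmetry extensions are not induced by its equivalence algebra.
This difficulty disappears in the larger classes.
Once the coefficients may depend on~$t$, the part with $f_u\ne0$ is normalized.
Once the source may also depend on the gradient, the coefficient $f$ provides a canonical dependent variable.
Every finite-dimensional Lie algebra of vector fields $\tau(t)\p_t+\xi(x)\p_x$ then occurs, near generic points,
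as the projection of a maximal Lie invariance algebra.

Two questions are not addressed here.
One is the classification of the equations~\eqref{eq:main} with $f_u=0$ and a general source.
For these, the projection $\fg\to\fs$ need not be injective.
The other is the description of contact transformations in~$\VV_1$ when $g$ is not affine in the gradient.
The proof of Theorem~\ref{thm:contact} does not cover that case, because the eigenvalues of $N_-N_+$ may then coincide.

\end{document}
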